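\documentclass[leqno, a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\JLO}{JLO}
\DeclareMathOperator{\dom}{dom}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\cA}{\mathcal{A}}
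\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ds}{d_{\sigma}}
\newcommand{\db}{\bar{d}_{\sigma}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bbr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bint}{{-\mkern-17mu\int}}
\numberwithin{equation}{section}

\begin{document}

\title{THE LOCAL INDEX FORMULA FOR TWISTED SPECTRAL TRIPLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we extend the local index formula of Connes-Moscovici to twisted spectral triples. We construct a JLO cocycle for twisted spectral triples, and we show that its finite part represents the Connes-Chern character. Under twisted versions of the usual regularity and dimension spectrum assumptions, this finite part is a finite sum of residues whose coefficients are universal functions of the twisting. It is the CM cocycle when the twisting is trivial. The formula applies to conformal deformations, and to the conformal Dirac spectral triple of every metric on a closed spin manifold, including the round sphere. We also give a formula in the odd case. Finally, we show that Moscovici's Ansatz fails for conformal deformations, which answers a question of Ponge-Wang.
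\end{abstract}

\maketitle

\section{Introduction}
Twisted spectral triples were introduced by Connes-Moscovici~\cite{CM08} in order to bring type~III examples, and conformal geometry in particular, within the reach of spectral methods. They left open the problem of extending to this setting their local index formula~\cite{CM95}. The aim of this paper is to solve that problem. There are three main results.

The first one is the construction of a JLO cocycle for twisted spectral triples (Theorem~\ref{thm:JLO}). For every finitely summable twisted spectral triple, the finite part of this cocycle represents the Connes-Chern character (Theorem~\ref{thm:Pf}). No regularity is needed for this.

The second one is the local index formula itself (Theorem~\ref{thm:LIF}, and Theorem~\ref{thm:odd} for the odd case). It expresses the Connes-Chern character of a regular twisted spectral triple with discrete dimension spectrum as a finite sum of residues of zeta functions. For ordinary even spectral triples it gives back the CM cocycle of~\cite{CM95}. We verify its assumptions for conformal deformations (Theorem~\ref{thm:deformation}) and for conformal Dirac spectral triples (Theorem~\ref{thm:Dirac}).

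The third one is that the formula predicted by Moscovici~\cite{Mo} fails for conformal deformations, and that no finite formula of the same shape can replace it (Theorem~\ref{thm:Ansatz}).

Let us explain where the problem comes from. In a twisted spectral triple $(\cA,\cH,D)_\sigma$ the commutators $[D,a]$ may be unbounded. Boundedness is required instead of
\begin{equation*}
 \ds a:=Da-\sigma(a)D, \qquad a\in\cA,
\end{equation*}
where $\sigma$ is an automorphism of $\cA$. There is still an index map, and it is computed by a class $\Ch(D)_\sigma$ in the ordinary periodic cyclic cohomology of $\cA$ (see~\cite{CM08, PW16}). The cocycles that define this class involve the operator trace, and so they are not local. In the untwisted case a local representative is extracted from the short-time behavior of the cocycle of Jaffe-Lesniewski-Osterwalder~\cite{JLO} (see~\cite{CM93, CM95, Hi}). However, the straightforward twisted analogue of the JLO cocycle is not a cocycle~\cite{Mo}.

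Moscovici~\cite{Mo} proposed an Ansatz for a twisted CM cocycle. He pointed out that it requires an invariance property of the residue under $\sigma$, and he proved it for twistings by scaling automorphisms (see also Fathizadeh-Khalkhali~\cite{FK}). Ponge-Wang~\cite{PW} obtained a local index formula for the conformal Dirac spectral triple of a closed spin manifold other than the round sphere. They did so by choosing an invariant metric, which removes the twisting. They also asked whether the Ansatz holds for the conformal deformations $kDk$ of ordinary spectral triples. Fathizadeh-Luef-Tao~\cite{FLT} treated curved noncommutative two-tori, and Matassa-Yuncken~\cite{MY} set up a twisted pseudodifferential calculus. Goffeng-Mesland-Rennie~\cite{GMR} constructed odd examples, with another kind of twisting, in which the Ansatz vanishes although the index does not. In a different direction, Perrot~\cite{Pe} gave a general procedure that produces local representatives of the Chern character of a quasihomomorphism as boundaries of renormalized eta cochains. To our knowledge, no extension of the JLO cocycle or of the CM cocycle to general twisted spectral triples was known.

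Our construction uses a second differential, which is \emph{unbounded}, namely,
\begin{equation*}
 \db a:=D\sigma(a)-aD=\ds(\sigma(a))+(\sigma^2(a)-a)D .
\end{equation*}
If $a$ acts by $a$ on $\cH^+$ and by $\sigma(a)$ on $\cH^-$, then its ordinary commutator with $D$ is $\ds a$ on $\cH^+$ and $\db a$ on $\cH^-$. Since only ordinary commutators appear, the JLO formula for this non-involutive representation satisfies the cocycle identity. Since $D$ is odd, the two differentials alternate in this formula. Thus only one factor out of two is unbounded, and this is enough for the components of high degree to vanish in the short-time limit. The resulting local cocycle has components,
\begin{equation*}
 \varphi_{2q}(a^0,\ldots,a^{2q})=\tfrac12\cR_q\big(\gamma a^0,\db a^1,\ds a^2,\ldots,\ds a^{2q}\big)
 +\tfrac12\cR_q\big(\gamma\sigma(a^0),\ds a^1,\db a^2,\ldots,\db a^{2q}\big).
\end{equation*}
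Here $\cR_q$ is a finite sum of residues of the same kind as in~\cite{CM95}, except that the numerical coefficients become explicit functions of the twisting. These are relatives of the modular functions of Connes-Tretkoff~\cite{CT} (see also Lesch~\cite{Le}). They involve logarithms, and Theorem~\ref{thm:Ansatz} shows that rational functions would not do.

Several ingredients are borrowed. The splitting of the character into two chiral halves goes back to~\cite{CM08}. The bracket identities are those of Getzler-Szenes~\cite{GS}, in the superconnection form of~\cite{Ge}. The use of finite parts comes from~\cite{CM93}, and the irrelevance of the choice of renormalization is stressed in~\cite{Pe}. Cochains of JLO type with unbounded commutators also occur in the work of Engeli-Felder~\cite{EF} on holomorphic differential operators.

The sections are arranged as follows. In Section~\ref{sec:background}, we collect the background material. In Section~\ref{sec:JLO}, we construct the JLO cocycle, and in Section~\ref{sec:transgression} we compare it with the Connes-Chern character. In Section~\ref{sec:LIF}, we prove the local index formula. In Section~\ref{sec:odd}, we deal with the odd case. In Section~\ref{sec:examples}, we check the assumptions for the examples from conformal geometry. Section~\ref{sec:Ansatz} is devoted to Moscovici's Ansatz.

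Two points about the scope of the results should be kept in mind. Our notion of regularity includes a holomorphic functional calculus for the twisting. This is needed to write down the coefficients, and it is vacuous in the untwisted case. In addition, the odd formula involves the sign of $D$, and it agrees with the odd CM cocycle only in cohomology.

\section{Twisted Spectral Triples and the Connes-Chern Character}\label{sec:background}
In this section, we fix the notation and state the results of~\cite{CM08, PW16} that we shall use. A detailed review can be found in~\cite{PW}.

\begin{definition}[\cite{CM08}]\label{def:TST}
A twisted spectral triple $(\cA,\cH,D)_\sigma$ consists of the following data.
\begin{enumerate}
\item A Hilbert space $\cH=\cH^+\oplus\cH^-$ with grading operator $\gamma$.
\item A unital $*$-algebra $\cA$ with a unital representation on $\cH$ by even bounded operators, and an automorphism $\sigma$ of $\cA$ such that $\sigma(a)^*=\sigma^{-1}(a^*)$.
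\item An odd selfadjoint operator $D$ with compact resolvent, such that every $a\in\cA$ preserves $\dom D$ and $\ds a=Da-\sigma(a)D$ is bounded.
\end{enumerate}
\end{definition}

We set $\pi_\pm=\frac12(1\pm\gamma)$, $D^\pm=D\pi_\pm$, and $\Str[T]=\Tr[\gamma T]$. We denote by $\Pi$ the orthogonal projection onto $\ker D$, and we put
\begin{equation*}
 \Delta=D^2+\Pi, \qquad \Lambda=\Delta^{1/2}.
\end{equation*}
For $s\in\R$ we let $\cH_s$ be the Sobolev space with norm $\|\Lambda^s\xi\|$, and we set $\cH_\infty=\bigcap\cH_s$. Every $a\in\cA$ is bounded on $\cH_1$ and, by duality, on $\cH_{-1}$. Given $p\geq1$, we say that $(\cA,\cH,D)_\sigma$ is \emph{$p$-summable} when $\Lambda^{-1}$ lies in the Schatten class $\cL^p$. In this case $\Tr e^{-tD^2}=O(t^{-p/2})$ as $t\to0^+$.

An $m$-cochain is an $(m+1)$-linear form on $\cA$. It is \emph{normalized} if it vanishes whenever $a^j=1$ for some $j\geq1$. The periodic cyclic cohomology $\HP^\bullet(\cA)$ is the cohomology of finitely supported sequences of cochains for the differential $b+B$ (see~\cite{Co}). Here $b$ is the Hochschild coboundary and, on normalized cochains,
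\begin{equation*}
 B\phi(a^0,\ldots,a^m)=\sum_{j=0}^m(-1)^{mj}\phi(1,a^j,\ldots,a^m,a^0,\ldots,a^{j-1}).
\end{equation*}
This cohomology is functorial for all algebra homomorphisms, unital or not. A normalized even cocycle pairs with an idempotent $e$ by
\begin{equation*}
 \br{\phi,\Ch(e)}=\phi_0(e)+\sum_{q\geq1}(-1)^q\frac{(2q)!}{q!}\phi_{2q}\big(e-\tfrac12,e,\ldots,e\big),
\end{equation*}
where cochains are extended to matrices by means of the matrix trace.

To deal with $\ker D$, we let $\tilde\cA=\cA\times\C$ act diagonally on $\cH\oplus\cH$. We use the grading $\gamma\oplus(-\gamma)$, the automorphism $\tilde\sigma=\sigma\times\operatorname{id}$, and the operators,
\begin{equation}\label{eq:double}
 \tilde D_\mu=\begin{pmatrix}D&\mu\\ \mu&-D\end{pmatrix},\qquad \mu\geq0.
\end{equation}
This gives twisted spectral triples over $\tilde\cA$, and $\tilde D_\mu^2=\tilde D_0^2+\mu^2$. We let $\iota:\cA\to\tilde\cA$ be the map $a\mapsto(a,0)$.

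\begin{proposition}[{\cite{CM08}, \cite[\S7 and Appendix~C]{PW16}}]\label{prop:known}
Let $(\cA,\cH,D)_\sigma$ be $p$-summable.
\begin{enumerate}
\item If $D$ is invertible and $2q+1\geq p$, then
\begin{equation}\label{eq:tau}
 \tau_{2q}(a^0,\ldots,a^{2q})=\frac{(-1)^q\,q!}{2\,(2q)!}\Str\big[D^{-1}\ds a^0\cdots D^{-1}\ds a^{2q}\big]
\end{equation}
is a cyclic cocycle. Its class $\Ch(D)_\sigma\in\HP^0(\cA)$ does not depend on $q$.
\item In general, the class $\Ch(\tilde D_\mu)_{\tilde\sigma}$ does not depend on $\mu>0$. One sets $\Ch(D)_\sigma=\iota^*\Ch(\tilde D_1)_{\tilde\sigma}$. This agrees with the previous definition when $D$ is invertible.
\item For every idempotent $e\in M_n(\cA)$, the operators $\sigma(e)D^\pm e$ from $e(\cH^\pm)^n$ to $\sigma(e)(\cH^\mp)^n$ are Fredholm, and
\begin{equation*}
 \ind_{D,\sigma}[e]:=\tfrac12\big(\ind\sigma(e)D^+e-\ind\sigma(e)D^-e\big)=\br{\Ch(D)_\sigma,\Ch(e)}.
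\end{equation*}
\end{enumerate}
\end{proposition}

The class $\Ch(D)_\sigma$ is called the \emph{Connes-Chern character} of $(\cA,\cH,D)_\sigma$.

\section{The JLO Cocycle of a Twisted Spectral Triple}\label{sec:JLO}
In this section, we attach an entire cyclic cocycle to every twisted spectral triple $(\cA,\cH,D)_\sigma$ such that $\Tr e^{-tD^2}<\infty$ for all $t>0$.

\subsection{The cocycle}
Let $\Sigma_m=\{s\in[0,1]^{m+1};\ \sum s_j=1\}$, with the measure $ds=ds_1\cdots ds_m$. We set
\begin{equation*}
 \br{T_0,\ldots,T_m}_t=\int_{\Sigma_m}\Tr\big[T_0e^{-s_0tD^2}\cdots T_me^{-s_mtD^2}\big]\,ds .
\end{equation*}
By the spectral theorem, for $i\geq0$ and $0<s\leq1$, we have the Schatten norm estimate,
\begin{equation}\label{eq:heat}
 \big\|\Lambda^ie^{-stD^2}\big\|_{1/s}\leq C_i\,s^{-i/2}(1+t^{-1})^{i/2}\big(\Tr e^{-tD^2/2}\big)^s, \qquad C_0=C_1=1.
\end{equation}
The operator norm obeys the same estimate without the last factor.

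We say that an operator $T:\cH_1\to\cH_{-1}$ has \emph{weight one} if $\Lambda^{-1}T$ and $T\Lambda^{-1}$ both are bounded on $\cH$. We say that it has \emph{weight two} if $\Lambda^{-1}T\Lambda^{-1}$ is bounded. Bounded operators have weight one, and so do the operators $\db a=D\sigma(a)-aD$. By~\eqref{eq:heat} and H\"older's inequality, brackets of operators of weight one converge absolutely.

\begin{definition}
For $t>0$, the cochain $\JLO(t)=(\JLO_{2q}(t))_{q\geq0}$ is given by
\begin{multline}\label{eq:JLO}
 \JLO_{2q}(t)(a^0,\ldots,a^{2q})=\frac{t^q}{2}\br{\gamma a^0,\db a^1,\ds a^2,\ldots,\db a^{2q-1},\ds a^{2q}}_t\\
 +\frac{t^q}{2}\br{\gamma\sigma(a^0),\ds a^1,\db a^2,\ldots,\ds a^{2q-1},\db a^{2q}}_t .
\end{multline}
\end{definition}

When $\sigma=\operatorname{id}$ this is the usual JLO cocycle of $\sqrt t\,D$.

\begin{theorem}\label{thm:JLO}
For all $t>0$ we have $(b+B)\JLO(t)=0$. Moreover,
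\begin{equation}\label{eq:entire}
 \big|\JLO_{2q}(t)(a^0,\ldots,a^{2q})\big|\leq\frac{\pi^{q/2}(t+t^2)^{q/2}}{\Gamma(\frac{3q}2+1)}\,\Tr\big[e^{-tD^2/2}\big]\prod_{j}\|a^j\|_D,
\end{equation}
where $\|a\|_D=\|a\|+\|\sigma(a)\|+\|\ds a\|+\|(\db a)\Lambda^{-1}\|$. In particular, $\JLO(t)$ is an entire cocycle, i.e., the series $\sum q!\,\|\JLO_{2q}(t)\|z^q$ converges for all $z$.
\end{theorem}

The cocycle identity is part of a transgression formula in two parameters, which we prove first.

\subsection{A two-parameter superconnection}
Consider the representation $\rho(a)=a\pi_++\sigma(a)\pi_-$ of $\cA$. It satisfies
\begin{equation}\label{eq:chiral}
 [D^+,\rho(a)]=(\ds a)\pi_+,\qquad [D^-,\rho(a)]=(\db a)\pi_- .
\end{equation}
We call $T$ \emph{raising} if $T=\pi_-T\pi_+$, and \emph{lowering} if $T=\pi_+T\pi_-$. A product of even, raising and lowering operators has zero supertrace unless it contains as many raising factors as lowering factors. Put $H=\Delta^{-1}D^-$ and
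\begin{equation*}
 Q=D^++tD^-+uH,\qquad t>0,\ u\geq0 .
\end{equation*}
Then $Q^2=tD^2+u(1-\Pi)$. We work with operator-valued differential forms in $(t,u)$. As usual, $dt$ and $du$ anticommute with odd operators, commutators are graded, and $\Str[\omega T]=\omega\Str[T]$ for every scalar form $\omega$. The curvature of the superconnection $d+Q$ is
\begin{equation*}
 \bF=Q^2+dQ,\qquad dQ=dt\,D^-+du\,H .
\end{equation*}
As $dQ$ commutes with $Q^2$ and has square zero, we have $G(s):=e^{-s\bF}=(1-s\,dQ)e^{-sQ^2}$. We set
\begin{equation*}
 \bbr{T_0,\ldots,T_m}=\int_{\Sigma_m}\Str\big[T_0G(s_0)\cdots T_mG(s_m)\big]\,ds .
\end{equation*}

Locally in $(t,u)$, and up to a constant, the estimate~\eqref{eq:heat} holds for $G(s)$ and its derivatives, since every extra factor $D^-$ or $D^2$ comes with a factor $s$. Therefore, the integral converges absolutely, and may be differentiated under the integral sign, provided that each $G(s_j)$ has to absorb at most one factor $\Lambda$. This is the case when all the $T_j$ have weight one. It is also the case when $T_0$ is bounded, some $T_j$ has weight two, and the others have weight one. Indeed, we may then factor out $\Lambda$ on the left of $T_1,\ldots,T_j$ and on the right of $T_j,\ldots,T_m$. No other brackets occur below.

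Given $a^j\in\cA$, we write $\rho^j=\rho(a^j)$ and $\alpha^j=[Q,\rho^j]$. We define normalized form-valued cochains by
\begin{equation*}
 \bJ_m(a^0,\ldots,a^m)=\bbr{\rho^0,\alpha^1,\ldots,\alpha^m},\qquad m\geq0 .
\end{equation*}

\begin{proposition}\label{prop:identity}
We have $d\bJ_m=b\bJ_{m-1}+B\bJ_{m+1}$, and
\begin{equation}\label{eq:BJ}
 B\bJ_{m+1}(a^0,\ldots,a^m)=\bbr{\alpha^0,\ldots,\alpha^m}.
\end{equation}
\end{proposition}
\begin{proof}
By the graded cyclicity of the supertrace, the $j$-th term of $B\bJ_{m+1}$ is equal to the bracket $\bbr{\alpha^0,\ldots,\alpha^{j-1},1,\alpha^j,\ldots,\alpha^m}$. Inserting $1$ amounts to multiplying the integrand of $\bbr{\alpha^0,\ldots,\alpha^m}$ by the corresponding coordinate on $\Sigma_m$. These coordinates add up to $1$, which gives~\eqref{eq:BJ}.

The odd derivation $\delta=d+[Q,\cdot]$ satisfies $\delta\bF=0$, $\delta\rho^j=\alpha^j$, and $\delta\alpha^j=[\bF,\rho^j]$. The last operator has weight two. In the interior of $\Sigma_m$ the operators $G(s_j)$ map every $\cH_s$ to $\cH_\infty$, and so we may apply the identity $d\circ\Str=\Str\circ\,\delta$ to the integrand of $\bJ_m$. We get
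\begin{equation}\label{eq:dJ}
 d\bJ_m(a^0,\ldots,a^m)=\bbr{\alpha^0,\ldots,\alpha^m}+\sum_{j=1}^m(-1)^{j-1}\bbr{\rho^0,\alpha^1,\ldots,[\bF,\rho^j],\ldots,\alpha^m}.
\end{equation}
In the $j$-th summand we fix $c=s_{j-1}+s_j$ and the other variables, and we integrate over $0<s<c$ the identity,
\begin{equation*}
 G(s)[\bF,\rho^j]G(c-s)=-\frac{\partial}{\partial s}\big(G(s)\rho^jG(c-s)\big).
\end{equation*}
We can pass to the limit at both endpoints, because $G(s)\to1$ strongly and the neighboring factors $\alpha^{j\pm1}$ are absorbed by the other heat operators. Thus, with $T_0=\rho^0$ and $T_i=\alpha^i$ for $i\geq1$, the $j$-th bracket in~\eqref{eq:dJ} is equal to
\begin{equation*}
 \bbr{\ldots,T_{j-1}\rho^j,T_{j+1},\ldots}-\bbr{\ldots,T_{j-1},\rho^jT_{j+1},\ldots}.
\end{equation*}
For $j=m$ the second term stands for $\bbr{\rho^m\rho^0,\alpha^1,\ldots,\alpha^{m-1}}$. By the Leibniz rule for $[Q,\cdot]$, the alternating sum of these expressions is $b\bJ_{m-1}(a^0,\ldots,a^m)$.
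\end{proof}

Let us write $\bJ=J+dt\,K+du\,L+dt\,du\,M$. The cochains $J$ and $M$ are even, while $K$ and $L$ are odd. Proposition~\ref{prop:identity} says that
\begin{equation}\label{eq:system}
 (b+B)J=0,\qquad \partial_tJ=(b+B)K,\qquad \partial_uJ=(b+B)L,\qquad \partial_tL-\partial_uK=(b+B)M .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:JLO}]
By~\eqref{eq:chiral} we have
\begin{equation*}
 J_{2q}(t,0)(a^0,\ldots,a^{2q})=t^q\br{\pi_+a^0,\db a^1,\ldots,\ds a^{2q}}_t-t^q\br{\pi_-\sigma(a^0),\ds a^1,\ldots,\db a^{2q}}_t .
\end{equation*}
If $J^{\mathrm{opp}}$ denotes the same cochain for the opposite grading $-\gamma$, then
\begin{equation}\label{eq:halves}
 \JLO(t)=\tfrac12\big(J(t,0)-J^{\mathrm{opp}}(t,0)\big).
\end{equation}
Hence $(b+B)\JLO(t)=0$. In each bracket of~\eqref{eq:JLO} at most $q$ entries are unbounded. Therefore, \eqref{eq:entire} follows from~\eqref{eq:heat}, H\"older's inequality, and the Dirichlet integral $\int_{\Sigma_{2q}}(s_1\cdots s_q)^{-1/2}ds=\pi^{q/2}/\Gamma(\frac{3q}2+1)$.
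\end{proof}

\section{Transgression to the Connes-Chern Character}\label{sec:transgression}
In this section, we show that the finite part of $\JLO(t)$ at $t=0$ represents the Connes-Chern character. From now on we assume that $(\cA,\cH,D)_\sigma$ is $p$-summable.

\begin{definition}
A \emph{finite-part functional} is a linear form $\Pf$ on the space of continuous functions on $(0,1]$ such that $\Pf g=c$ whenever $g(t)=c+O(t^\varepsilon)$ for some $\varepsilon>0$.
\end{definition}

We apply $\Pf$ to families of cochains by evaluating them at fixed arguments. This operation commutes with $b$ and $B$. In the next three lemmas, $D$ is invertible and $N$ is an even integer $\geq4p+2$.

\begin{lemma}\label{lem:estimates}
There is $c>0$ such that the following holds for fixed arguments $a^j\in\cA$.
\begin{enumerate}
\item For all $m$, the functions $J_m(t,0)$ and $K_m(t,0)$ are $O(e^{-ct})$ as $t\to\infty$.
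\item For $m\geq N$, we have $J_m(t,0)=O(t^{1/2})$ and, for all $t>0$ and $u\geq0$,
\begin{equation*}
 |K_m|+|M_m|\leq Ct^{-1/2}e^{-c(t+u)},\qquad |L_m|\leq Ce^{-c(t+u)} .
\end{equation*}
Moreover, $L_m(t,u)$ has a limit $L_m(0,u)$ as $t\to0^+$, which is obtained by setting $t=0$ in its definition.
\end{enumerate}
\end{lemma}
\begin{proof}
We expand each $\alpha^j$ and each $G(s_j)$ into three summands. Then $J_m$, $tK_m$, $L_m$, and $tM_m$ become finite sums of terms. Each term is the product of $t^iu^le^{-u}$ and of an integral over $\Sigma_m$ that does not depend on $u$. Here $i$ is the number of factors $D^-$ or $[D^-,\rho^j]$. As $D$ is invertible, \eqref{eq:heat} shows that all these terms decay exponentially for $t\geq1$. It remains to treat $t\leq1$ and $m\geq N$.

A nonzero term has $n$ raising factors and $n$ lowering factors, where $n\geq m/2\geq2p+1$. The raising factors are bounded by~\eqref{eq:chiral}. Among the lowering factors, $i$ have weight one. The other $n-i$ are equal to $H$ or $[H,\rho^j]$, and so they lie in $\cL^p$. We write each of the former $i$ factors as a bounded operator times $\Lambda$, and we absorb $\Lambda$ into the next heat operator. A heat operator absorbs $\Lambda^2$ only if it comes with the factor $s_j$, so the integrals over $\Sigma_m$ converge.

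If $n-i\geq p$, then the factors in $\cL^p$ make the product trace-class. We may then estimate the heat operators in operator norm, and the term is $O(t^{i/2}u^le^{-u})$. If $n-i<p$, then $i>p+1$, and by~\eqref{eq:heat} the term is $O(t^{(i-p)/2}u^le^{-u})$. Thus all the terms with $i\geq1$ are $O(t^{1/2}e^{-u/2})$. This covers all the terms of $J_m(t,0)$, $tK_m$, and $tM_m$. The terms with $i=0$ are $O(e^{-u/2})$. They converge as $t\to0^+$, because the heat operators tend strongly to $1$ and at least $p$ factors lie in $\cL^p$.
\end{proof}

\begin{lemma}\label{lem:Stokes}
For every finite-part functional, $\Pf J(t,0)$ is a periodic cocycle, and it is cohomologous to
\begin{equation*}
 \chi:=-\int_0^\infty BL_{N+1}(0,u)\,du .
\end{equation*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:estimates} we have $\Pf J_m(t,0)=0$ for $m\geq N$, and so $\Pf J(t,0)$ is a finitely supported cocycle. Set $\eta_m(t)=\int_t^\infty K_m(t',0)\,dt'$. By~\eqref{eq:system} we have $J_m(t,0)=-b\eta_{m-1}(t)-B\eta_{m+1}(t)$. Hence,
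\begin{equation*}
 \sum_{m\leq N}J_m(t,0)=-(b+B)\sum_{m<N}\eta_m(t)-B\eta_{N+1}(t).
\end{equation*}
As $\eta_{N+1}(t)=\eta_{N+1}(0)+O(t^{1/2})$, applying $\Pf$ shows that $\Pf J(t,0)$ is cohomologous to $-B\eta_{N+1}(0)$.

Next, we integrate the last equation of~\eqref{eq:system}, in degree $N+1$, over the quadrant $t,u>0$. This is allowed by Lemma~\ref{lem:estimates}. With $\nu_m=\iint M_m\,dt\,du$, we get
\begin{equation*}
 \eta_{N+1}(0)-\int_0^\infty L_{N+1}(0,u)\,du=b\nu_N+B\nu_{N+2}.
\end{equation*}
Applying $B$ gives $-B\eta_{N+1}(0)=\chi+(b+B)B\nu_N$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:chi}
With $N=2q$, we have
\begin{equation*}
 \chi(a^0,\ldots,a^{2q})=\frac{(-1)^q\,q!}{(2q)!}\Tr\big[\pi_+D^{-1}\ds a^0\cdots D^{-1}\ds a^{2q}\big].
\end{equation*}
\end{lemma}
\begin{proof}
Set $\beta^j=[D^+,\rho^j]$. Then $H\beta^j=(D^{-1}\ds a^j)\pi_+$ and $[H,\rho^j]=-H\beta^jH$. Along the axis $t=0$ we have $\alpha^j=\beta^j-uH\beta^jH$ and $G(s)=e^{-su}(1-s\,du\,H)$. Thus, by~\eqref{eq:BJ},
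\begin{equation*}
 BL_{N+1}(0,u)(a^0,\ldots,a^N)=\frac{e^{-u}}{(N+1)!}\sum_{j=0}^N(-1)^j\Str\big[\alpha^0\cdots\alpha^jH\alpha^{j+1}\cdots\alpha^N\big].
\end{equation*}
The $j$-th supertrace is equal to $(-1)^{j+1}\Str[H\alpha^{j+1}\cdots\alpha^N\alpha^0\cdots\alpha^j]$. Since raising and lowering factors must alternate, we have
\begin{equation*}
 \Str\big[H\alpha^{j+1}\cdots\alpha^N\alpha^0\cdots\alpha^j\big]=(-u)^q\Tr\big[(H\beta^0)\cdots(H\beta^N)\big].
\end{equation*}
Therefore, $-BL_{N+1}(0,u)$ is the last trace multiplied by $(-u)^qe^{-u}/N!$. It remains to integrate over~$u$.
\end{proof}

We can now prove the main result of this section. The operator $D$ need not be invertible.

\begin{theorem}\label{thm:Pf}
Let $(\cA,\cH,D)_\sigma$ be a $p$-summable twisted spectral triple, and let $\Pf$ be a finite-part functional. Then $\Pf\JLO(t)$ is a periodic cocycle that represents $\Ch(D)_\sigma$. Its component of degree $2q$ vanishes for $q>p$.
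\end{theorem}
\begin{proof}
By Theorem~\ref{thm:JLO} we have a cocycle, and $\JLO_{2q}(t)=O(t^{(q-p)/2})$. This gives the last statement. Suppose that $D$ is invertible. We apply Lemmas~\ref{lem:Stokes} and~\ref{lem:chi} to both gradings $\pm\gamma$. In view of~\eqref{eq:halves}, this shows that $\Pf\JLO(t)$ is cohomologous to the cocycle $\tau_N$ of~\eqref{eq:tau}.

In general, let $\phi^\mu$ be the finite part of the JLO cocycle of the operator $\tilde D_\mu$ in~\eqref{eq:double}. For $\mu>0$ it represents $\Ch(\tilde D_1)_{\tilde\sigma}$, by the invertible case and Proposition~\ref{prop:known}. At fixed arguments, the component of degree $2q$ of this JLO cocycle has the form $e^{-t\mu^2}\sum_{i\leq2q}\mu^ig_i(t)$, where the functions $g_i(t)=O(t^{-p/2})$ do not depend on $\mu$. Expanding $e^{-t\mu^2}$ to an order $>p/2$ shows that $\phi^\mu$ is a polynomial in $\mu\geq0$, whose degree is bounded in terms of $p$. By Lagrange interpolation, $\phi^0$ is an affine combination of finitely many cocycles $\phi^\mu$ with $\mu>0$. Hence it represents $\Ch(\tilde D_1)_{\tilde\sigma}$ as well.

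Finally, $\phi^0$ is the sum of the pullback of $\Pf\JLO(t)$ by the projection $\tilde\cA\to\cA$ and of a cocycle pulled back by the projection $\tilde\cA\to\C$. The compositions of these projections with $\iota$ are the identity and zero, respectively. Thus $\Ch(D)_\sigma=\iota^*[\phi^0]=[\Pf\JLO(t)]$.
\end{proof}

\section{The Local Index Formula}\label{sec:LIF}
In this section, we compute the finite part of $\JLO(t)$ in terms of residues of zeta functions.

\subsection{Regularity and dimension spectrum}
For $r\in\R$, let $\op^r$ be the Fr\'echet space of operators on $\cH_\infty$ that are bounded from $\cH_{s+r}$ to $\cH_s$ for all $s$. The elements of $\op^{-p}$ are trace-class.

\begin{definition}\label{def:regular}
We say that $(\cA,\cH,D)_\sigma$ is \emph{regular} if there are a filtered unital algebra $\cD=\bigcup_{r\geq0}\cD^r$ represented on $\cH_\infty$, and linear maps $\theta$ and $\nabla$ of $\cD$, with the following properties.
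\begin{itemize}
\item[(i)] For all $a\in\cA$, the operators $\gamma$, $a$, and $\ds a$ belong to $\cD^0$, and $\db a$ belongs to $\cD^1$.
\item[(ii)] For all $T\in\cD^r$, we have $\theta(T)\in\cD^r$, $\nabla(T)\in\cD^{r+1}$, and
\begin{equation}\label{eq:twisted}
 D^2T=\theta(T)D^2+\nabla(T)\qquad\text{on $\cH_\infty$}.
\end{equation}
\item[(iii)] Each $\cD^r$ is a directed union of Fr\'echet spaces, called \emph{blocks}, which are mapped continuously to $\op^r$. The map $\nabla$ and the product send blocks continuously into blocks. The map $\theta$ acts continuously on each block $E$, with positive spectrum. The latter means that there is a compact interval $I\subset(0,\infty)$ such that $\lambda-\theta$ is invertible on $E$ for $\lambda\notin I$ and, for all $T\in E$, the map $\lambda\mapsto(\lambda-\theta)^{-1}T$ is holomorphic on $\C\setminus I$ and tends to $0$ at infinity.
\end{itemize}
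We say that the \emph{dimension spectrum is discrete} if, for each block $E$, there is a closed discrete set $Z\subset\C$ such that all the functions $\zeta_T(z)=\Tr[T\Delta^{-z}]$, $T\in E$, extend holomorphically to $\C\setminus Z$.
\end{definition}

The representation of $\cD$ need not be faithful, and we use the same symbol for an element and for the operator that it defines. By the closed graph theorem, $T\mapsto\zeta_T$ is continuous from $E$ to the space of holomorphic functions on $\C\setminus Z$.

\begin{remark}
Conditions (i)--(ii) are modeled on the algebras of differential operators of Higson~\cite{Hi} and on their twisted version by Matassa-Yuncken~\cite{MY}. Condition~(iii) plays the same role as the assumption in~\cite{CM08} that $\sigma$ comes from a one-parameter group. We do not ask $\theta$ to be multiplicative, to commute with $\nabla$, or to preserve any residue.
\end{remark}

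\begin{example}\label{ex:ordinary}
Let $(\cA,\cH,D)$ be an ordinary spectral triple which is regular and has a discrete dimension spectrum in the sense of~\cite{CM95}. Take $\theta=\operatorname{id}$ and $\nabla=[D^2,\cdot]$. Let $\cD$ be generated by $\gamma$ and by the operators $\nabla^j(a)$ and $\nabla^j([D,a])$, placed in degree $j$. Definition~\ref{def:regular} then holds, with the finite-dimensional subspaces as blocks.
\end{example}

\begin{example}
In the case of scaling automorphisms~\cite{Mo}, one forms the crossed product of such an algebra $\cA$ by a group of unitaries such that $UDU^*=\mu(U)D$, $\mu(U)>0$. We adjoin $D$ in degree $1$ to the previous algebra $\cD$, form the crossed product, and set $\theta(TU)=\mu(U)^{-2}TU$ and $\nabla(TU)=[D^2,T]U$. This shows regularity, again with finite-dimensional blocks.
\end{example}

\subsection{A commutation formula}
For $T\in\cD^r$ and $k\geq0$, we set
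\begin{equation*}
 T^{(k)}(\lambda)=(\lambda-\theta)^{-1}\big(\nabla\circ(\lambda-\theta)^{-1}\big)^k\,T\in\cD^{r+k}.
\end{equation*}
By~(iii) and the Banach-Steinhaus theorem, this is a holomorphic function with values in a block, outside some compact interval of $(0,\infty)$. At infinity, $T^{(0)}(\lambda)=\lambda^{-1}T+O(\lambda^{-2})$ and $T^{(k)}(\lambda)=O(\lambda^{-k-1})$.

For later use we allow two operators in the next lemma. Thus, let $D'$ be a selfadjoint operator with the same Sobolev spaces as $D$, and let $\Delta'$ be the corresponding invertible Laplacian. We assume that (ii)--(iii) hold with $D'^2T$ on the left-hand side of~\eqref{eq:twisted}. In this section $D'=D$.

Fix $T\in\cD^r$, an integer $l\geq1$, and an angle $\beta\in(0,\frac\pi2)$. Let $\cC$ be a positively oriented Jordan curve in the sector $|\arg\lambda|<\beta$ that encloses the singularities of $T^{(k)}(\lambda)$ for $k<l$. Put $S=\{x\in\C;\ |x|\geq\varepsilon,\ |\arg x|\leq\beta\}$. We take $\varepsilon>0$ so small that the interior of $S$ contains the spectra of $\Delta'$ and $\lambda\Delta$ for all $\lambda$ on or inside $\cC$.

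\begin{lemma}\label{lem:commute}
Let $f$ be holomorphic near $S$, with $f(x)=O(|x|^{-\delta})$ on $S$ for some $\delta>0$. Then
\begin{equation*}
 f(\Delta')T=\sum_{k<l}\oint_{\cC}T^{(k)}(\lambda)\,\Delta^{-k}f(\lambda\Delta)\,\frac{d\lambda}{2i\pi}+R(f).
\end{equation*}
Here $R(f)$ is linear in $f$, and each of its seminorms in $\op^{r+2-l}$ is bounded by a constant multiple of $\sup_S|f|$.
\end{lemma}
\begin{proof}
Set $Y(\lambda)=\sum_{k<l}T^{(k)}(\lambda)\Delta^{-k}$. The behavior at infinity gives $\oint_\cC Y(\lambda)\frac{d\lambda}{2i\pi}=T$. We have $(\lambda-\theta)T^{(0)}=T$ and $(\lambda-\theta)T^{(k)}=\nabla T^{(k-1)}$. Thus~\eqref{eq:twisted} produces a telescoping sum, and we obtain
\begin{equation*}
 \lambda Y(\lambda)\Delta-\Delta'Y(\lambda)=T\Delta-E(\lambda).
\end{equation*}
Here $E(\lambda)$ is the sum of $\nabla(T^{(l-1)}(\lambda))\Delta^{1-l}$ and of smoothing terms coming from the kernels of $D$ and $D'$. It is continuous on $\cC$ with values in $\op^{r+2-l}$. For $\mu\in\partial S$ it follows that
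\begin{equation*}
 Y(\lambda)(\mu-\lambda\Delta)^{-1}-(\mu-\Delta')^{-1}Y(\lambda)=(\mu-\Delta')^{-1}\big(T\Delta-E(\lambda)\big)(\mu-\lambda\Delta)^{-1}.
\end{equation*}
We integrate over $\cC$. The term that contains $T\Delta$ is holomorphic inside $\cC$, and so it drops out. Therefore,
\begin{equation*}
 (\mu-\Delta')^{-1}T=\oint_\cC Y(\lambda)(\mu-\lambda\Delta)^{-1}\frac{d\lambda}{2i\pi}+\oint_\cC(\mu-\Delta')^{-1}E(\lambda)(\mu-\lambda\Delta)^{-1}\frac{d\lambda}{2i\pi}.
\end{equation*}
On $\partial S$ both resolvents are $O(|\mu|^{-1})$ in $\op^0$, so the last integral is $O(|\mu|^{-2})$ in $\op^{r+2-l}$. The lemma follows by multiplying by $f(\mu)/2i\pi$ and integrating over $\partial S$.
\end{proof}

\subsection{Residue brackets}
From now on we assume regularity and discreteness of the dimension spectrum. Let $m\geq1$ and $\beta=\pi/(4m+4)$. For $k\in\N_0^m$, $\Re z>0$, and $|\arg\lambda_j|<\beta$, we define the universal functions,
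\begin{equation}\label{eq:ck}
 c_k(z,\lambda)=\Gamma(z)\prod_{j=1}^m\lambda_j^{-(k_1+\cdots+k_{j-1})}\int_{\Sigma_m}\big(s_0\lambda_1\cdots\lambda_m+s_1\lambda_2\cdots\lambda_m+\cdots+s_m\big)^{-z}ds .
\end{equation}
For instance, when $m=2$ the function $c_0(1,\lambda)$ is the second divided difference of $x\log x$ at the points $\lambda_1\lambda_2$, $\lambda_2$, $1$.

\begin{definition}
Given $T_0,\ldots,T_m\in\cD$ and an integer $q\geq1$, we set
\begin{gather}
 X_k(z)=\oint_\cC\cdots\oint_\cC c_k(z,\lambda)\,T_1^{(k_1)}(\lambda_1)\cdots T_m^{(k_m)}(\lambda_m)\,\frac{d\lambda_1\cdots d\lambda_m}{(2i\pi)^m}\in\cD,\label{eq:Xk}\\
 \cR_q(T_0,\ldots,T_m)=\sum_{k\in\N_0^m}\Res_{z=q}\Tr\big[T_0\,X_k(z)\,\Delta^{-z-|k|}\big].\label{eq:Rq}
\end{gather}
Here $\cC$ is any curve as above that encloses the singularities of the $T_j^{(k_j)}$.
\end{definition}

The function $T_0X_k(z)$ is holomorphic with values in a block. By the continuity of $T\mapsto\zeta_T$, the traces in~\eqref{eq:Rq} extend to $\Re z>0$ with isolated singularities. If $T_j\in\cD^{r_j}$ and $r=\sum r_j$, then $T_0X_k(z)\in\cD^{r+|k|}$. Hence only the finitely many terms with $|k|\leq p+r-2q$ can be nonzero. When the singularities of the functions $\zeta_T$ are simple poles, \eqref{eq:Rq} takes the form,
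\begin{equation*}
 \cR_q(T_0,\ldots,T_m)=\sum_k\bint T_0\,X_k(q)\,\Delta^{-q-|k|},\qquad\text{where}\quad\bint P:=\Res_{z=0}\Tr[P\Delta^{-z}].
\end{equation*}

We now choose the finite-part functional. Consider the continuous functions $g$ on $(0,1]$, bounded by a power of $t$, whose Mellin transform $\hat g(z)=\int_0^1t^{z-1}g(t)dt$ extends to some half-plane $\Re z>-\varepsilon$ with isolated singularities. For such functions we put $\Pf g=\Res_{z=0}\hat g(z)$. This gives $c$ when $g=c+O(t^\varepsilon)$. Any linear extension of $\Pf$ to all continuous functions is therefore a finite-part functional, and we fix one.

\begin{proposition}\label{prop:residue}
For $q\geq1$ and $T_0,\ldots,T_m\in\cD$, we have
\begin{equation*}
 \Pf\big(t^q\br{T_0,\ldots,T_m}_t\big)=\cR_q(T_0,\ldots,T_m).
\end{equation*}
\end{proposition}
\begin{proof}
As $q\geq1$, we may ignore any contribution to the bracket that stays bounded as $t\to0^+$. In particular, we may replace $D^2$ by $\Delta$. Let $r$ be as above, and choose integers $l_j\geq p+r+2+l_1+\cdots+l_{j-1}$. We move the heat operators to the right, by applying Lemma~\ref{lem:commute} successively to $T_1,\ldots,T_m$ with $l=l_1,\ldots,l_m$. At the $j$-th step the lemma is applied to the function $f_{j-1}$, where
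\begin{equation}\label{eq:recursion}
 f_0(x)=e^{-s_0tx},\qquad f_j(x)=x^{-k_j}f_{j-1}(\lambda_jx)\,e^{-s_jtx}.
\end{equation}
Explicitly,
\begin{equation*}
 f_j(x)=\Big(\prod_{i\leq j}\lambda_i^{-(k_1+\cdots+k_{i-1})}\Big)x^{-(k_1+\cdots+k_j)}e^{-tw_jx},\qquad w_j=\sum_{i=0}^js_i\lambda_{i+1}\cdots\lambda_j .
\end{equation*}
For $x\in S$ we have $|\arg(w_jx)|\leq(j+1)\beta\leq\frac\pi4$. Hence $f_j$ is bounded on $S$, uniformly in $t$, $s$, and $\lambda$, and it decays at infinity when $s_0>0$. By the choice of $l_j$, the remainder of the $j$-th step, multiplied by all the other factors, is uniformly bounded in $\op^{-p}$. Thus, up to a bounded function of $t$, the bracket is the sum over $k_j<l_j$ of the terms,
\begin{equation*}
 g_k(t)=\oint\cdots\oint\int_{\Sigma_m}\Tr\big[T_0\,T_1^{(k_1)}(\lambda_1)\cdots T_m^{(k_m)}(\lambda_m)f_m(\Delta)\big]\,ds\,\frac{d\lambda_1\cdots d\lambda_m}{(2i\pi)^m}.
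\end{equation*}
The number $w_m$ stays in a compact subset of the right half-plane. Therefore, $g_k$ decays exponentially at infinity and, for $\Re z$ large enough,
\begin{equation*}
 \int_0^\infty t^{z-1}g_k(t)\,dt=\Tr\big[T_0X_k(z)\Delta^{-z-|k|}\big].
\end{equation*}
The integral over $[1,\infty)$ is entire, and so $\Pf(t^qg_k)$ is the residue of the right-hand side at $z=q$. The range $k_j<l_j$ contains all the nonzero terms of~\eqref{eq:Rq}, whence the result.
\end{proof}

\begin{remark}
The functional $\cR_q$ is local. If one of its arguments is smoothing, then the bracket is bounded as $t\to0^+$, and so $\cR_q$ vanishes. Proposition~\ref{prop:residue} also shows that $\cR_q$ depends only on the operators $T_j$ and $D$, and not on the choice of $(\cD,\theta,\nabla)$.
\end{remark}

\subsection{The twisted CM cocycle}
We arrive at the central result of the paper.

\begin{theorem}\label{thm:LIF}
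Let $(\cA,\cH,D)_\sigma$ be a $p$-summable regular twisted spectral triple with discrete dimension spectrum. Set
\begin{equation*}
 \varphi_0(a)=\tfrac12\Res_{z=0}\Gamma(z)\Str\big[(a+\sigma(a))\Delta^{-z}\big],
\end{equation*}
and, for $q\geq1$,
\begin{multline}\label{eq:CM}
 \varphi_{2q}(a^0,\ldots,a^{2q})=\tfrac12\cR_q\big(\gamma a^0,\db a^1,\ds a^2,\ldots,\db a^{2q-1},\ds a^{2q}\big)\\
 +\tfrac12\cR_q\big(\gamma\sigma(a^0),\ds a^1,\db a^2,\ldots,\ds a^{2q-1},\db a^{2q}\big).
\end{multline}
\begin{enumerate}
\item Only the residues in~\eqref{eq:Rq} with $q+|k|\leq p$ contribute to~\eqref{eq:CM}.
\item The cochain $\varphi=(\varphi_{2q})$ is a normalized periodic cocycle that represents $\Ch(D)_\sigma$.
\item For every idempotent $e\in M_n(\cA)$, we have $\ind_{D,\sigma}[e]=\br{\varphi,\Ch(e)}$.
\item For an ordinary spectral triple as in Example~\ref{ex:ordinary}, $\varphi$ is the CM cocycle. That is, for $q\geq1$,
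\begin{equation*}
 \varphi_{2q}(a^0,\ldots,a^{2q})=\sum_kC_k\Res_{z=q+|k|}\Gamma(z)\Str\big[a^0\,\nabla^{k_1}([D,a^1])\cdots\nabla^{k_{2q}}([D,a^{2q}])\,\Delta^{-z}\big],
\end{equation*}
where $C_k^{-1}=(-1)^{|k|}\,k!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+2q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In each bracket of~\eqref{eq:CM}, $q$ arguments lie in $\cD^1$ and the others lie in $\cD^0$. Thus $r=q$, which gives the first part. By Proposition~\ref{prop:residue} we have $\varphi_{2q}=\Pf\JLO_{2q}(t)$ for $q\geq1$. This also holds for $q=0$, since $e^{-tD^2}-e^{-t\Delta}=(1-e^{-t})\Pi$ and $\int_0^\infty t^{z-1}e^{-t\Delta}dt=\Gamma(z)\Delta^{-z}$. The second and third parts then follow from Theorem~\ref{thm:Pf} and Proposition~\ref{prop:known}.

In the ordinary case, $\ds a=\db a=[D,a]$ and $T^{(k)}(\lambda)=(\lambda-1)^{-k-1}\nabla^k(T)$. By Cauchy's formula, $\oint(\lambda-1)^{-k-1}x^{-k}f(\lambda x)\frac{d\lambda}{2i\pi}=f^{(k)}(x)/k!$. Applying this to each step of~\eqref{eq:recursion}, we see that the contour integrals turn $f_m(x)$ into
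\begin{equation*}
 \frac{(-t)^{|k|}}{k!}\prod_{j=1}^m(s_0+\cdots+s_{j-1})^{k_j}\,e^{-tx}.
\end{equation*}
With $m=2q$, the integral of this function over $\Sigma_m$ is $C_kt^{|k|}e^{-tx}$. Taking the Mellin transform gives $X_k(z)=C_k\Gamma(z+|k|)\nabla^{k_1}(T_1)\cdots\nabla^{k_m}(T_m)$. This proves the last part.
\end{proof}

\section{Odd Twisted Spectral Triples}\label{sec:odd}
In this section, we drop the grading from Definition~\ref{def:TST}. Upon adding $\Pi$ to $D$, we may assume that $D$ is invertible. We set $F=D|D|^{-1}$ and $P=\frac12(1+F)$. In the odd case the index problem itself requires some control on the twisted commutators with $|D|$ (see~\cite{CM08, GMR}). Accordingly, we define regularity as in Definition~\ref{def:regular}, with~(i) replaced by the following condition.
\begin{itemize}
\item[(i$'$)] The space $\cD^0$ contains $P$ and $\cA$, and $\cD^2$ contains $D^2$. For all $a\in\cA$, the operators $\ds a$ and $|D|a-\sigma(a)|D|$ lie in $\op^0$.
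\end{itemize}
As $|D|[F,a]=\ds a-(|D|a-\sigma(a)|D|)F$, we have $[P,a]\in\op^{-1}$.

A normalized odd cocycle $\phi$ pairs with an invertible $v\in M_n(\cA)$ by the formula,
\begin{equation*}
 \br{\phi,\Ch(v)}=\sum_{q\geq1}(-1)^{q-1}(q-1)!\,\phi_{2q-1}(v^{-1},v,\ldots,v^{-1},v)
\end{equation*}
(see~\cite{Ge}). For odd $N\geq p$, consider the cyclic cocycle,
\begin{equation}\label{eq:odd-tau}
 (a^0,\ldots,a^N)\longmapsto\Tr\big[F[P,a^0]\cdots[P,a^N]\big].
\end{equation}
By~\cite{Co} a universal nonzero multiple of it pairs with every $v$ to give $\ind(PvP)$. The class of this multiple does not depend on $N$. It is the Connes-Chern character $\Ch(D)_\sigma\in\HP^1(\cA)$.

We let $\cA$ act diagonally on $\cH\oplus\cH$, and we extend $\cR_q$ to $2\times2$ matrices over $\cD$ by means of the matrix trace. For $x\in\R/2\pi\Z$ we put
\begin{equation*}
 U_x=e^{ix}P+1-P,\qquad Q_x=\begin{pmatrix}0&D^2U_x^{-1}\\U_x&0\end{pmatrix},\qquad \dot Q_x=\frac{dQ_x}{dx},\qquad\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
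\end{equation*}

\begin{theorem}\label{thm:odd}
Let $(\cA,\cH,D)_\sigma$ be an odd $p$-summable regular twisted spectral triple with discrete dimension spectrum. For $q\geq1$ set
\begin{multline*}
 \varphi_{2q-1}(a^0,\ldots,a^{2q-1})\\
 =\sum_{j=0}^{2q-1}(-1)^j\int_0^{2\pi}\cR_q\big(\gamma a^0,[Q_x,a^1],\ldots,[Q_x,a^j],\dot Q_x,[Q_x,a^{j+1}],\ldots,[Q_x,a^{2q-1}]\big)\frac{dx}{2i\pi}.
\end{multline*}
Then $\varphi_{2q-1}=0$ for $q>p+1$, and $\varphi=(\varphi_{2q-1})$ is a periodic cocycle that represents $\Ch(D)_\sigma$. In particular, $\ind(PvP)=\br{\varphi,\Ch(v)}$ for every invertible $v\in M_n(\cA)$.
\end{theorem}
\begin{proof}
We repeat the construction of $\bJ$ with the three parameters $(x,t,u)$, the diagonal action of $\cA$, and
\begin{equation*}
 Q=\begin{pmatrix}0&(tD^2+u)U_x^{-1}\\U_x&0\end{pmatrix}.
\end{equation*}
Here $Q^2=tD^2+u$ commutes with the nilpotent element $dQ$, and so $G(s)=e^{-s\,dQ}e^{-sQ^2}$. All the factors now lie in the spaces $\op^r$. If $T_j\in\op^{r_j}$ and $r=\sum r_j$, then, uniformly on $\Sigma_m$,
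\begin{equation}\label{eq:op-estimate}
 \Tr\big[T_0e^{-s_0tD^2}\cdots T_me^{-s_mtD^2}\big]=O\big(t^{-\max(0,r+p)/2}e^{-ct}\big).
\end{equation}
Indeed, the heat operators are bounded in $\op^0$, and one of them has $s_j\geq1/(m+1)$. Thus all the brackets converge, and the proof of Proposition~\ref{prop:identity} applies without change. We integrate the coefficient of $dx$ in $\bJ$ over the circle, and we write the result as $J-dt\,K-du\,L+dt\,du\,M$. These cochains satisfy~\eqref{eq:system}, with $J$ odd. By Duhamel's formula and Proposition~\ref{prop:residue} we have $\varphi=-(2i\pi)^{-1}\Pf J(t,0)$. Note that $\Pf$ commutes with the integration, since the integrands are trigonometric polynomials in~$x$.

Let us check the conclusions of Lemma~\ref{lem:estimates}. Consider a term with $n$ raising and $n$ lowering factors. The raising factors are commutators $[U_x,a]\in\op^{-1}$, except for at most one factor $\dot U_x\in\op^0$. If $i$ lowering factors carry $t$ or $dt$, then these lie in $\op^2$ and the others lie in $\op^0$. By~\eqref{eq:op-estimate}, the corresponding term of $J$, $tK$, $L$, or $tM$ is
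\begin{equation*}
 O\big(t^{\min(i,(n-1-p)/2)}e^{-c(t+u)}\big).
\end{equation*}
This shows that $\varphi_{2q-1}=0$ for $q>p+1$. It also gives the conclusions of Lemma~\ref{lem:estimates} for any odd integer $N\geq2p+4$. The proof of Lemma~\ref{lem:Stokes} uses nothing else, and so $\Pf J(t,0)$ is a cocycle cohomologous to $\chi=-\int_0^\infty BL_{N+1}(0,u)du$.

Along $t=0$ we have $Q=A_1P+A_0(1-P)$, where $A_0$ and $A_1$ are scalar $2\times2$ matrices that depend only on $(x,u)$. Hence $[Q,a]=A[P,a]$ with $A=A_1-A_0$, and $G(s)=G_1(s)P+G_0(s)(1-P)$ with universal matrices of forms $G_0(s)$ and $G_1(s)$. The operator $[P,a]$ exchanges the ranges of $P$ and $1-P$. Therefore,
\begin{equation*}
 \bbr{\alpha^0,\ldots,\alpha^N}=\omega_1\Tr\big[P[P,a^0]\cdots[P,a^N]\big]+\omega_0\Tr\big[(1-P)[P,a^0]\cdots[P,a^N]\big].
\end{equation*}
Here $\omega_1=\int_{\Sigma_N}\Str[AG_0(s_0)AG_1(s_1)\cdots AG_1(s_N)]ds$, and $\omega_0$ is obtained by exchanging $G_0$ and $G_1$. Graded cyclicity gives $\omega_0=-\omega_1$. By~\eqref{eq:BJ}, it follows that $\chi$ is a universal multiple of~\eqref{eq:odd-tau}. Thus $[\varphi]=\kappa_N\Ch(D)_\sigma$, where the constant $\kappa_N$ depends only on $N$.

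We compute $\kappa_N$ on a version of the first example of~\cite{GMR}. Let $\cH=\ell^2(\Z)$ with basis $(\xi_n)$, let $|D|\xi_n=e^{|n|}\xi_n$, and let $P$ be the projection onto the span of the $\xi_n$ with $n\geq0$. Let $\cA$ be the $*$-algebra generated by $P$ and the shift $v:\xi_n\mapsto\xi_{n+1}$, and set $\sigma(a)=|D|a|D|^{-1}$. This twisted spectral triple is $1$-summable. It is regular, with $\cD^r=\sum_{0\leq j\leq r}\cA|D|^j$, $\nabla=0$, and $\theta(T)=D^2TD^{-2}$, since $\theta$ is diagonalizable with positive eigenvalues. Its zeta functions are geometric series up to entire functions.

In this example the commutators $[P,a]$ are finite matrices, and so every term of $J(t,0)$ that contains one of them is $O(t)$. Hence $\varphi_{2q-1}=0$ for $q\geq2$. As $U_x^{-1}\dot U_x=iP$, the two remaining terms of $\varphi_1$ add up to
\begin{equation*}
 \varphi_1(v^{-1},v)=-\Pf\big(t\br{Pv^{-1},[D^2,v]}_t\big)=-\Pf\sum_{n\geq0}\big(e^{-te^{2n}}-e^{-te^{2n+2}}\big)=-1=\ind(PvP).
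\end{equation*}
This shows that $\kappa_N=1$.
\end{proof}

\section{Examples from Conformal Geometry}\label{sec:examples}
In this section, we show that the local index formula applies to the two families of twisted spectral triples that are studied in~\cite{CM08, PW}.

\subsection{Conformal deformations}
Let $(\cA,\cH,D)$ be an ordinary $p$-summable spectral triple, and let $k\in\cA$ be positive and invertible. Set $D_k=kDk$ and $\sigma(a)=k^2ak^{-2}$. Then $(\cA,\cH,D_k)_\sigma$ is a twisted spectral triple~\cite{CM08}. We make the following smoothness assumptions on the undeformed data.
\begin{itemize}
\item[(a)] $(\cA,\cH,D)$ is regular with $\theta=\operatorname{id}$ and has a discrete dimension spectrum. Each $\cD^r$ is a single Fr\'echet space of operators, and $D\in\cD^1$.
\item[(b)] Outside a compact interval $I\subset(0,\infty)$, the resolvent $(\mu-k)^{-1}$ is a holomorphic $\cD^0$-valued function that tends to $0$ at infinity.
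\end{itemize}
These assumptions hold for Dirac operators with coefficients in a bundle $E$ over a closed manifold, with $\cA=C^\infty(M,\operatorname{End}E)$. They also hold for flat noncommutative tori. In both cases we take for $\cD^r$ the differential operators of order $\leq r$.

\begin{theorem}\label{thm:deformation}
Under these assumptions, $(\cA,\cH,D_k)_\sigma$ is $p$-summable, regular, and has a discrete dimension spectrum. Thus Theorem~\ref{thm:LIF} applies to it.
\end{theorem}
\begin{proof}
As $k^{\pm1}$ preserve all the spaces $\cH_s$, an induction shows that $\dom D_k^n=\cH_n$ for all $n\geq0$. By interpolation and duality, $D_k$ and $D$ have the same Sobolev spaces. In particular, $D_k$ is $p$-summable. We keep the same algebra $\cD$. Condition~(i) holds, since $D_k\in\cD^1$ and $D_ka-\sigma(a)D_k=k[D,kak^{-1}]k$. Moreover,
\begin{equation*}
 D_k^2=k^4D^2+V,\qquad V=k^3[D^2,k]+k[D,k^2]Dk\in\cD^1 .
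\end{equation*}
Set $\theta_k(T)=k^4Tk^{-4}$. For $T\in\cD^r$ we have $D_k^2T-\theta_k(T)D_k^2=k^4[D^2+k^{-4}V,T]\in\cD^{r+1}$, which is~(ii). Let $I'=\{\mu^4\nu^{-4};\ \mu,\nu\in I\}$. If $\lambda\notin I'$, then, for contours that are close enough to $I$,
\begin{equation*}
 (\lambda-\theta_k)^{-1}T=\oint\!\!\oint(\lambda-\mu^4\nu^{-4})^{-1}(\mu-k)^{-1}\,T\,(\nu-k)^{-1}\frac{d\mu\,d\nu}{(2i\pi)^2}.
\end{equation*}
This gives~(iii).

It remains to study the zeta functions of the invertible Laplacian $\Delta_k$ of $D_k$. We have
\begin{equation*}
 D_k^2T=(k^4T)D^2+\big(k^4[D^2,T]+VT\big),
\end{equation*}
and by~(b) the map $T\mapsto k^4T$ has positive spectrum. Therefore, Lemma~\ref{lem:commute} applies with $D'=D_k$ and with this map as $\theta$. We take $T=1$ and $f(x)=x^{-z}$ with $\Re z>0$. For $W\in\cD^r$, $l\geq r+p+2$, and $\Re z$ large enough, we get
\begin{equation*}
 \Tr\big[W\Delta_k^{-z}\big]=\sum_{j<l}\oint_\cC\lambda^{-z}\,\zeta_{W1^{(j)}(\lambda)}(z+j)\,\frac{d\lambda}{2i\pi}+\Tr\big[WR(x^{-z})\big].
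\end{equation*}
The last term is holomorphic for $\Re z>0$. By~(a) the other terms extend holomorphically outside a closed discrete set that depends only on $r$. Replacing $W$ by $WD_k^{2n}$ gives the same conclusion on the half-plane $\Re z>-n$, for every $n$. Hence the dimension spectrum is discrete.
\end{proof}

\subsection{The conformal Dirac spectral triple}
Let $(M,g)$ be a closed connected spin Riemannian manifold of dimension $n\geq2$, with Dirac operator $D$. Let $G$ be any group of conformal diffeomorphisms whose action lifts to the spinor bundle. For $\phi\in G$ we write $\phi_*g=k_\phi^2g$, and we let $U_\phi$ be the unitary action of $\phi$ on $L^2$-spinors. Then $U_\phi DU_\phi^*=k_\phi^{-1/2}Dk_\phi^{-1/2}$. The conformal Dirac spectral triple is the twisted spectral triple over the algebraic crossed product $C^\infty(M)\rtimes G$ defined by $D$ and by the automorphism $\sigma(fU_\phi)=k_\phi fU_\phi$ (see~\cite{CM08, Mo, PW}). When $n$ is odd we replace $D$ by $D+\Pi$.

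\begin{theorem}\label{thm:Dirac}
For every metric $g$, the conformal Dirac spectral triple is regular and has a discrete dimension spectrum. Thus Theorem~\ref{thm:LIF} or Theorem~\ref{thm:odd} applies to it, with any $p>n$.
\end{theorem}
\begin{proof}
Let $\Psi^r$ be the Fr\'echet space of classical pseudodifferential operators of order $r$ on spinors. We take $\cD^r=\bigoplus_{\phi\in G}\Psi^rU_\phi$, with the finite partial sums as blocks, and we set
\begin{equation*}
 \theta(WU_\phi)=k_\phi^2WU_\phi,\qquad\nabla(WU_\phi)=\big(D^2W-k_\phi^2W\,U_\phi D^2U_\phi^*\big)U_\phi .
\end{equation*}
The operators $D^2$ and $U_\phi D^2U_\phi^*$ have the scalar principal symbols $|\xi|^2$ and $k_\phi^{-2}|\xi|^2$. This gives~(ii). Conditions (i) and (i$'$) follow from a similar comparison of principal symbols. Condition~(iii) holds because $k_\phi$ is smooth and positive.

By the Ferrand-Obata theorem~\cite{Fe, Ob} (or by uniformization if $n=2$), either $(M,g)$ is conformal to the round sphere, or its conformal group preserves some metric. In the first case $\phi$ is a M\"obius transformation. In the second case $\phi$ is linear in normal coordinates centered at a fixed point. Thus every fixed point of $\phi$ has a smooth chart in which $\phi$ is real-analytic.

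Let $W\in\Psi^r$. By Seeley~\cite{Se}, $\Delta^{-z}W$ is a holomorphic family of classical pseudodifferential operators of order $r-2z$. If $K_z$ is its kernel, then $\Tr[WU_\phi\Delta^{-z}]$ is the integral of $K_z(\phi^{-1}(x),x)$ against a smooth density with values in bundle maps. The contribution of any compact set without fixed points is entire. We cover the fixed points by finitely many charts as above, and we expand the symbol into homogeneous terms. Up to a function that is holomorphic on an arbitrarily large half-plane, we are left with finitely many integrals,
\begin{equation*}
 \int_{\R^n\times S^{n-1}}h_s\big(f(x,\omega)\big)\,a_j(z;x,\omega)\,dx\,d\omega,\qquad h_s(y)=\int_1^\infty\varrho^{s-1}e^{i\varrho y}d\varrho .
\end{equation*}
Here $s=n+r-j-2z$, the function $a_j$ is smooth, compactly supported in $x$, and entire in $z$, and $f(x,\omega)=(\phi^{-1}(x)-x)\cdot\omega$ is real-analytic. For $\Re s<0$, $s\notin\Z$, and $y\in\R$, we have
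\begin{equation*}
 h_s(y)=\Gamma(s)\big(e^{i\pi s/2}y_+^{-s}+e^{-i\pi s/2}y_-^{-s}\big)-\sum_{l\geq0}\frac{(iy)^l}{l!\,(s+l)} .
\end{equation*}
By Atiyah's theorem~\cite{At}, for a real-analytic function $f$ the powers $f_\pm^{-s}$ extend to meromorphic families of distributions. On a relatively compact open set their poles lie in a fixed arithmetic progression. Hence $\Tr[WU_\phi\Delta^{-z}]$ is meromorphic, with poles in a closed discrete set that depends only on $\phi$ and $r$.
\end{proof}

\begin{remark}
The metric $g$ need not be $G$-invariant. In particular, Theorem~\ref{thm:Dirac} covers the action of the M\"obius group on the round sphere, for which no invariant metric exists.
\end{remark}

\section{Moscovici's Ansatz and Conformal Deformations}\label{sec:Ansatz}
In this section, we answer the question of Ponge-Wang mentioned in the introduction. We assume that $D$ is invertible. In the even case, the Ansatz of~\cite[\S2]{Mo} has the component $\Res_{z=0}\Gamma(z)\Str[a\Delta^{-z}]$ in degree $0$. Its component of degree $m=2q\geq2$ is
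\begin{equation}\label{eq:Ansatz}
 \sum_{l\in\N_0^m}C_l\,\Gamma(q+|l|)\,\bint\gamma a^0\,[D,\sigma^{-2l_1-1}(a^1)]_\sigma^{(l_1)}\cdots[D,\sigma^{-2|l|-m}(a^m)]_\sigma^{(l_m)}\,\Delta^{-q-|l|}.
\end{equation}
Here $C_l$ is as in Theorem~\ref{thm:LIF}, $[D,a]^{(0)}_\sigma=\ds a$, and $[D,a]_\sigma^{(j+1)}=D^2[D,a]_\sigma^{(j)}-[D,\sigma^2(a)]_\sigma^{(j)}D^2$.

Let $\mathbb{T}^2=\R^2/2\pi\Z^2$, $\cA=M_2(C^\infty(\mathbb{T}^2))$, and $\cH^\pm=L^2(\mathbb{T}^2)\otimes\C^2$. The operator $Y=-i\partial_1+\partial_2+\frac12$ acts on the Fourier modes as multiplication by $\xi\in\frac12+\Z+i\Z$. Given $\kappa>1$, we set
\begin{equation*}
 D^+=\begin{pmatrix}Y&1\\0&Y\end{pmatrix},\qquad k=\begin{pmatrix}\kappa&0\\0&\kappa^{-1}\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\text{so that}\quad D_k^+=\begin{pmatrix}\kappa^2Y&1\\0&\kappa^{-2}Y\end{pmatrix}.
\end{equation*}
Thus $D$ is the Dirac operator of the flat torus coupled to a constant unitary connection. It satisfies all the assumptions of~\cite{CM95}, as well as those of Theorem~\ref{thm:deformation}.

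\begin{theorem}\label{thm:Ansatz}
Consider the conformal deformation $(\cA,\cH,D_k)_\sigma$.
\begin{enumerate}
\item If $\kappa^8>2$, then the series~\eqref{eq:Ansatz} diverges for $m=2$ and $(a^0,a^1,a^2)=(e-\frac12,e,e)$.
\item Let $\phi=(\phi_{2q})$ be a finitely supported cochain with $\phi_0(a)=\Res_{z=0}\Gamma(z)\Str[a\Delta_k^{-z}]$. Suppose that, for $q\geq1$, the number $\phi_{2q}(a^0,\ldots,a^{2q})$ is a finite linear combination of residues $\Res_{z=0}\Tr[W\Delta_k^{-z}]$, where the $W$ are words in $\gamma$, $\sigma^i(a^j)$, $k^{\pm1}$, $D_k^{\pm1}$, and $|D_k|^{\pm1}$. Suppose also that the words and the coefficients do not depend on $\kappa$. Then $\phi$ represents $\Ch(D_k)_\sigma$ for at most finitely many values of $\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $x=\kappa^4$ and $y=\kappa^{-4}$. On both $\cH^+$ and $\cH^-$ the principal symbol of $\Delta_k$ is $\operatorname{diag}(x,y)|\xi|^2$. All the operators below are Fourier multipliers with classical symbols. For such an operator $W$, the residue $\Res_{z=0}\Tr[W\Delta_k^{-z}]$ is half the noncommutative residue~\cite{Wo}. That is, it is equal to $\frac12\int_{|\xi|=1}\tr W_{-2}(\xi)$, where $W_{-2}$ is the term of degree $-2$ of the symbol.

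We have $\sigma(e)=e$. In terms of matrix units, $[D_k^+,e]=-E_{12}$ and $[D_k^-,e]=E_{21}$. At the level of principal symbols, a commutator with $D_k^2$ multiplies these matrices by $(x-y)|\xi|^2$ and $(y-x)|\xi|^2$, respectively. Hence, for the arguments in~(1), all the operators in~\eqref{eq:Ansatz} have order $-2$. When $l_1+l_2=j$, their residue is
\begin{equation*}
 \frac\pi2(-1)^{l_1}\big((x-y)^jy^{-j-1}+(y-x)^jx^{-j-1}\big).
\end{equation*}
Moreover, $C_l\,\Gamma(j+1)=(-1)^j\binom{j}{l_1}(l_1+1)^{-1}(j+2)^{-1}$, and $\sum_{i}\binom ji\frac{(-1)^i}{i+1}=\frac1{j+1}$. Therefore, the terms with $|l|=j$ add up to
\begin{equation*}
 \frac{\pi}{2(j+1)(j+2)}\left(\frac1y\Big(1-\frac xy\Big)^j+\frac1x\Big(1-\frac yx\Big)^j\right).
\end{equation*}
If $x/y>2$, then this grows exponentially with $j$. This proves the first part.

For the second part we begin by computing $\phi_0(e)$. For each $\xi$, the $2\times2$ matrices $A=D_k^-D_k^+$ and $A'=D_k^+D_k^-$ have the same eigenvalues $\mu_1=x|\xi|^2+O(|\xi|)$ and $\mu_2=y|\xi|^2+O(|\xi|)$. Hence $A^{-z}-A'^{-z}$ is the product of $A-A'$ and of the divided difference of $\mu^{-z}$ at $\mu_1,\mu_2$. As $(A-A')_{11}=-1$, we get
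\begin{equation*}
 \Str\big[e\Delta_k^{-z}\big]=z\sum_\xi\int_0^1\big(s\mu_1+(1-s)\mu_2\big)^{-z-1}ds .
\end{equation*}
This series converges for $\Re z>0$, and $z\sum|\xi|^{-2z-2}\to\pi$ as $z\to0^+$. It follows that
\begin{equation}\label{eq:phi0}
 \phi_0(e)=\pi\int_0^1\frac{ds}{sx+(1-s)y}=\frac{8\pi\log\kappa}{\kappa^4-\kappa^{-4}} .
\end{equation}

Next, the principal symbol of $|D_k|$ is $k^2|\xi|$. Its lower order terms are found recursively from the equation $|D_k|^2=D_k^2$. At each step one solves an equation $k^2X+Xk^2=X'$, which amounts to dividing the entries of $X'$ by $2\kappa^{\pm2}$ or $\kappa^2+\kappa^{-2}$. Thus, on $|\xi|=1$, the homogeneous terms of the symbol of $|D_k|$ are trigonometric polynomials whose coefficients are rational in $\kappa$. The same is then true of $|D_k|^{-1}$, of $D_k^{-1}$, and of every word $W$ in which the $a^j$ are equal to $1$ or $e$. Therefore, $\br{\phi,\Ch(e)}=\phi_0(e)+R(\kappa)$, where $R$ is a rational function.

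The operators $eD_k^\pm e$ are $\kappa^2Y$ and its adjoint. They are invertible, so $\ind_{D_k,\sigma}[e]=0$. If $\phi$ represents $\Ch(D_k)_\sigma$, then~\eqref{eq:phi0} gives $\log\kappa=R_1(\kappa)$ for a fixed real rational function $R_1$. The rational function $1/\kappa-R_1'(\kappa)$ is not zero, because it has residue $1$ at the origin. By Rolle's theorem the equation $\log\kappa=R_1(\kappa)$ has only finitely many solutions.
\end{proof}

\begin{remark}
It is instructive to evaluate the cocycle of Theorem~\ref{thm:LIF} on this example. The number $\varphi_0(e)$ is given by~\eqref{eq:phi0}. As $\ds e=\db e$ has order $0$, the only other contribution comes from the term of~\eqref{eq:Rq} with $q=1$ and zero multi-index. The matrices $E_{12}$ and $E_{21}$ are eigenvectors of $\theta_k$, with eigenvalues $x/y$ and $y/x$. Thus~\eqref{eq:ck} gives
\begin{equation*}
 \varphi_2\big(e-\tfrac12,e,e\big)=\frac\pi2\int_0^1\left(\frac{1-s}{sx+(1-s)y}+\frac{1-s}{sy+(1-s)x}\right)ds=\frac12\varphi_0(e).
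\end{equation*}
Hence $\br{\varphi,\Ch(e)}=\varphi_0(e)-2\varphi_2(e-\frac12,e,e)=0$, which is the correct index for every $\kappa$. The divergent series of Theorem~\ref{thm:Ansatz} is what one obtains by expanding this integrand in powers of $s$.
\end{remark}

\end{document}
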